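\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}
\title{The perfect matching threshold of $k$-wise independent hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much independence is needed in Shamir's problem. Fix $r\ge3$ and $\gamma>0$, and let $r\mid n$ and $5\log n\le k\le n^{1-\gamma}$. We show that every $n$-vertex random $r$-uniform hypergraph with $k$-wise independent edges and expected degree at least $C(n/k)^{r/2-1}(\log n)^{r/2}$ has a perfect matching with high probability. This is best possible up to the logarithmic factor. We also prove that $n^{3/5}$-wise independent graphs of density $o(n^{-3/5})$ need not have a triangle factor, although the threshold in the binomial random graph is $n^{-2/3+o(1)}$.
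\end{abstract}

\section{Introduction}

The binomial random $r$-graph $G^{(r)}(n,p)$ has vertex set $[n]$ and contains each $r$-subset of $[n]$ as an edge with probability $p$, all choices being independent. Throughout, we write
\[
D:=p\binom{n-1}{r-1}
\]
for the expected degree of a vertex. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. A \emph{perfect matching} is a set of edges that partitions the vertex set, and we assume $r\mid n$ whenever we look for one.

Erd\H{o}s and R\'enyi \cite{ER} found the threshold for perfect matchings when $r=2$. The case $r\ge3$ is known as Shamir's problem. After successive bounds by Schmidt and Shamir \cite{SS}, Frieze and Janson \cite{FJ} and Kim \cite{Kim}, it was solved by Johansson, Kahn and Vu \cite{JKV}: the threshold is $D=\Theta(\log n)$ for every $r$. Kahn \cite{Kahn} determined the constant, and Frankston, Kahn, Narayanan and Park \cite{FKNP} derived the order of the threshold from a general theorem on spread measures.

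\subsection{Limited independence}

A random $r$-graph on $[n]$ is \emph{$k$-wise independent with density $p$} if every $r$-set is an edge with probability $p$ and any $k$ of these events are mutually independent. Many distributions have this property, and for suitable $p$ some of them can be sampled from $O(k\log n)$ random bits. They serve as substitutes for random objects that are too large to store; see Goldreich, Goldwasser and Nussboim \cite{GGN}.

Alon and Nussboim \cite{AN} studied which properties of the binomial random graph hold for \emph{every} $k$-wise independent graph. They showed that constant or polylogarithmic $k$ guarantees many of the main ones, including connectivity and Hamiltonicity, over a wide range of densities. Eigenvalues are a principal tool there. For $r\ge3$, degrees and codegrees do not detect parity obstructions to a perfect matching, while the proofs in \cite{FKNP,JKV,Kahn} work with the full product measure. To our knowledge, it was not known whether the theorem of Johansson, Kahn and Vu survives under limited independence, nor what should replace it.

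Our first two theorems answer both questions.

\begin{theorem}\label{upper}
For every integer $r\ge3$ and every $\gamma>0$ there is $C>0$ with the following property. Suppose that $5\log n\le k\le n^{1-\gamma}$ and
\[
D\ge C\,(n/k)^{r/2-1}(\log n)^{r/2}.
\]
Then every $k$-wise independent $r$-graph on $[n]$ with expected degree $D$ has a perfect matching w.h.p.
\end{theorem}

\begin{theorem}\label{lower}
For every integer $r\ge3$ there is $c>0$ with the following property. Suppose that $k\to\infty$, $k<n/r$ and
\[
D\le c\,(n/k)^{r/2-1}.
\]
Then there is a $k$-wise independent $r$-graph on $[n]$ with expected degree $D$ which w.h.p.\ has no perfect matching.
\end{theorem}

For instance, under polylogarithmic independence a perfect matching is forced by $n^{r/2+o(1)}$ edges, and this exponent cannot be lowered. When $D=O(\log n)$, even independence of order $n/(\log n)^{2/(r-2)}$ may not be enough. The two theorems give the exponent of the threshold for the whole range between these extremes.

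\begin{corollary}\label{exponent}
Fix $r\ge3$, $0\le\kappa\le1$ and $0<\mu<r-1$. Let $k=n^{\kappa+o(1)}$ with $k\ge5\log n$, and let $D=n^{\mu}$. If $\mu>(1-\kappa)(r/2-1)$, then every $k$-wise independent $r$-graph with expected degree $D$ has a perfect matching w.h.p. If $\mu<(1-\kappa)(r/2-1)$, then some such $r$-graph w.h.p.\ has none.
\end{corollary}

A polynomial loss also occurs for graphs. The threshold for a triangle factor in $G(n,p)$ is $n^{-2/3}(\log n)^{1/3}$ \cite{JKV}, and Krivelevich \cite{Kri} had earlier proved the upper bound $O(n^{-3/5})$. Our third theorem shows that no argument using only $n^{3/5}$-wise independence can improve the order of his bound.

\begin{theorem}\label{triangle}
Suppose that $1\le k=o(n)$ and $p=o(\min\{n^{-3/5},\,n^{-1/2}k^{-1/6}\})$. Then there is a $k$-wise independent graph on $[n]$ with density $p$ which w.h.p.\ has no triangle factor.
\end{theorem}

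We deduce Theorem~\ref{upper} from a deterministic statement, which needs some notation. Given an $r$-graph $G$ on $[n]$ and $p\in(0,1]$, assign to every $r$-set $e\subseteq[n]$ the weights
\[
g_e:=\one[e\in G]-p\qquad\text{and}\qquad w_e:=g_e/D.
\]
Let $M$ be the symmetric $n\times n$ matrix with zero diagonal and $M_{xy}:=\sum_{e\supseteq\{x,y\}}w_e$ for $x\ne y$. Define the polynomial
\[
F(z):=\sum_e w_e\prod_{x\in e}z_x.
\]
Thus $M$ records the deviations of the codegrees and $F$ records the discrepancy of $G$. We write $a\ll b$ to say that $a>0$ is sufficiently small in terms of $b$. Constants in a longer chain are chosen from right to left.

\begin{theorem}\label{criterion}
Let $r\ge3$ and suppose that $1/n\ll\eta\ll\gamma,1/r$ with $r\mid n$. Let $G$ be an $r$-graph on $[n]$ and let $p\in(0,1]$. Assume that
\begin{itemize}
\item[(1)] $|\sum_{e\ni x}w_e|\le\eta$ for every $x\in[n]$, that is, every degree is $(1\pm\eta)D$;
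\item[(2)] the spectral norm of $M$ is at most $n^{-\gamma}$;
\item[(3)] $|F(z)|\le\eta n$ for every $z\in\{-1,1\}^n$.
\end{itemize}
Then $G$ has a perfect matching.
\end{theorem}

H\`an, Han and Morris \cite{HHM} found perfect matchings in sparse pseudorandom hypergraphs by absorption. We count instead. After normalisation, the number of perfect matchings is an average of values of the matching polynomial with the signed weights $w_e$, in the spirit of Godsil's integral formula for graphs \cite{God}. We keep this polynomial away from zero by a recursion of Kirkwood--Salsburg type; see Gruber and Kunz \cite{GK} for such recursions and Barvinok \cite{Bar} for zero-free regions in general. Our weights are not small in absolute value, so cancellation is essential. Conditions (1) and (2) provide it on small vertex sets, and condition (3) controls large ones. Eberhard, Manners and Mrazovi\'c \cite{EMM} likewise separate low-order from high-order terms when counting transversals of quasirandom Latin squares.

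In our application, (1) and (2) need only logarithmic independence. The quantity $(n/k)^{r/2-1}$ comes from (3). It is familiar from the refutation of random XOR formulas \cite{RRS,WEM} and from Feige's problem on even covers \cite{Fei,GKM}. To verify (3) we use a variant of the tensor power argument of Raghavendra, Rao and Schramm \cite{RRS}, together with the Cauchy--Schwarz step used for odd arity in \cite{CGL}.

Section~\ref{sec:pre} contains notation and a matrix estimate. We prove Theorem~\ref{criterion} in Section~\ref{sec:crit}. Theorems~\ref{upper}, \ref{lower} and \ref{triangle} and Corollary~\ref{exponent} are proved in Section~\ref{sec:app}, and Section~\ref{sec:end} describes what remains open.

\section{Notation and Preliminaries}\label{sec:pre}

\subsection{Basic notation}

Logarithms are natural, $\ee$ is their base, and $q:=\lceil\log n\rceil$. Sums over $e$ run over all $r$-subsets of $[n]$, whether or not they are edges of $G$. Similarly, in Section~\ref{sec:crit} a \emph{matching} $S$ is any family of pairwise disjoint $r$-subsets of $[n]$. We write $V(S)$ for its union and put $w_S:=\prod_{e\in S}w_e$.

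For a set or multiset $A$ of vertices, let $z^A:=\prod_{x\in A}z_x$. The indicator vector of a set $A$ is $\one_A$. We abbreviate $A\setminus\{x\}$ and $A\cup\{y\}$ to $A-x$ and $A+y$. For a matrix $X$, we write $\|X\|$ for its spectral norm and $\|X\|_{\tau\to\tau}$ for its operator norm on $\ell^\tau$.

\subsection{Random matrices}

We use the matrix Bernstein inequality in the following two-sided form.

\begin{proposition}[{\cite[Theorem 1.4]{Tro}}]\label{bernstein}
Let $X_1,\dots,X_m$ be independent random symmetric $n\times n$ matrices with $\E X_i=0$ and $\|X_i\|\le R$. If $\|\sum_i\E X_i^2\|\le v$, then for every $s\ge0$,
\[
\Pb\Big[\Big\|\sum_iX_i\Big\|\ge s\Big]\le2n\exp\Big(-\frac{s^2/2}{v+Rs/3}\Big).
\]
\end{proposition}

A polynomial of degree at most $k$ in the edge indicators has the same expectation under all $k$-wise independent distributions of a given density. This lets us pass to limited independence.

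\begin{lemma}\label{matrix}
Fix $r$ and $\zeta>0$. Let $G$ be a $2q$-wise independent $r$-graph with $D\ge n^{\zeta}$. For each $r$-set $e$, let $A_e$ be a fixed symmetric $n\times n$ matrix with $A_e^2\preceq r^2\diag(\one_e)$. Then w.h.p.\ $\|\sum_eg_eA_e\|\le3D^{2/3}$.
\end{lemma}

\begin{proof}
Put $X:=\sum_eg_eA_e$ and $s:=D^{2/3}$. Suppose first that $G=G^{(r)}(n,p)$. Proposition~\ref{bernstein} with $R=r$ and $v=r^2D$ gives $\Pb[\|X\|\ge s]\le2n\exp(-D^{1/3}/(4r^2))$. Since $\|X\|\le rn^r$ always holds, for large $n$ we get
\[
\E\tr X^{2q}\le ns^{2q}+2n^2(rn^r)^{2q}\exp(-D^{1/3}/(4r^2))\le2ns^{2q}.
\]
The trace is a polynomial of degree $2q$, so this bound holds for every $2q$-wise independent $G$. By Markov's inequality, $\Pb[\|X\|\ge3s]\le2n\cdot9^{-q}=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{criterion}}\label{sec:crit}

Throughout this section, $G$ satisfies the assumptions of Theorem~\ref{criterion}. Choose constants with
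\[
1/n\ll\eta\ll\alpha\ll\delta\ll\beta\ll\gamma,1/r,
\]
and define the signed matching polynomial
\[
Z(\lambda):=\sum_{S\text{ a matching}}\lambda^{|S|}w_S=\sum_{j=0}^{n/r}Z_j\lambda^j.
\]
The argument has two steps.

\medskip
\noindent\textbf{Step 1.} On $[0,2]$, the polynomial $Z$ is positive and not too small (Lemma~\ref{positive}).

\noindent\textbf{Step 2.} The number of perfect matchings of $G$ is a positive multiple of $\E Z(\Lambda)$, where $\Lambda$ is a positive random variable that rarely exceeds $2$ (Lemma~\ref{mixture}).
\medskip

We record two simple estimates. We have $|w_e|\le w_e+2p/D$ for every $e$. Summing this and using (1) gives
\begin{equation}\label{abs}
\sum_{e\ni x}|w_e|\le3\qquad\text{and}\qquad
\sum_{e\supseteq\{x,y\}}|w_e|\le M_{xy}+\frac{2(r-1)}{n-1}\quad(x\ne y).
\end{equation}
Condition (3) enters only through the next lemma.

\begin{lemma}\label{coeff}
There is $C_0=C_0(r)$ such that for all $A\subseteq[n]$ and $j\ge0$,
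\[
\Big|\sum_{|S|=j,\ V(S)\supseteq A}w_S\Big|\le3^{|A|}\frac{(C_0\eta n)^j}{j!},
\]
where the sum is over matchings. In particular, $|Z_j|\le(C_0\eta n)^j/j!$.
\end{lemma}

\begin{proof}
The polynomial $F$ is multilinear and homogeneous of degree $r$, so (3) gives $|F|\le4^r\eta n$ on $[-4,4]^n$. Let $z=z'+iz''$ with $z',z''\in[-2,2]^n$. The polynomial $s\mapsto F(z'+sz'')$ has degree at most $r$ and is bounded by $4^r\eta n$ on $[-1,1]$. Lagrange interpolation at $r+1$ fixed points of this interval yields $|F(z)|\le C_0\eta n$ for some $C_0=C_0(r)$.

Let $\xi=2\ee^{i\vartheta}$, where $\vartheta$ has density $(1+\cos\vartheta)/(2\pi)$ on $[0,2\pi]$. For integers $m\ge0$, the moment $\E\xi^m$ is $1$ if $m\le1$ and $0$ otherwise. Hence $\E[\xi^m(1-\xi)]$ is $1$ if $m=1$ and $0$ otherwise. Let $\xi_1,\dots,\xi_n$ be independent copies of $\xi$ and expand $F^j$ into monomials. We obtain
\[
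\E\Big[F(\xi_1,\dots,\xi_n)^j\prod_{x\in A}(1-\xi_x)\Big]=j!\sum_{|S|=j,\ V(S)\supseteq A}w_S.
\]
The left side has modulus at most $3^{|A|}(C_0\eta n)^j$.
\end{proof}

For $\lambda\in[0,2]$ and $A\subseteq[n]$, let
\[
u(A)=u_\lambda(A):=\sum_{V(S)\supseteq A}\lambda^{|S|}w_S
\]
be the total weight of the matchings that cover $A$. Thus $u(\emptyset)=Z(\lambda)$. If $A$ is disjoint from $e$, then inclusion--exclusion gives
\begin{equation}\label{ie}
\sum_{V(S)\supseteq A,\ V(S)\cap e=\emptyset}\lambda^{|S|}w_S=\sum_{T\subseteq e}(-1)^{|T|}u(A\cup T).
\end{equation}

\begin{lemma}\label{cover}
For all $\lambda\in[0,2]$ and $A\subseteq[n]$, we have $|u(A)|\le\delta^{|A|}\max\{|Z(\lambda)|,\ee^{-n}\}$.
\end{lemma}

\begin{proof}
Put $\tau:=\beta\log n\ge2$ and $B:=n^{r/\tau}=\ee^{r/\beta}$. For a function $P$ on the $a$-subsets of $[n]$, write $\|P\|_\tau:=(\sum_{|A|=a}|P(A)|^\tau)^{1/\tau}$. Let $N_a$ be this norm of the restriction of $u$ to $a$-sets, and let
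\[
\Psi:=\max_{0\le a\le n}\delta^{-a}N_a.
\]
Since $|u(A)|\le N_{|A|}$ and $N_0=|Z(\lambda)|$, it is enough to prove that
\begin{equation}\label{goal}
\delta^{-a}N_a\le\ee^{-n}\quad\text{if }a>\alpha n,\qquad
\delta^{-a}N_a\le\Psi/2\quad\text{if }1\le a\le\alpha n.
\end{equation}

\noindent\textbf{Large sets.} Let $|A|=a>\alpha n$. A matching that covers $A$ has size at least $a/r$. By Lemma~\ref{coeff} and $j!\ge(j/\ee)^j$,
\[
|u(A)|\le3^a\sum_{j\ge a/r}\Big(\frac{2\ee C_0r\eta}{\alpha}\Big)^j\le2\cdot3^a\eta^{a/(2r)}.
\]
Therefore $\delta^{-a}N_a\le2^{n+1}(3\eta^{1/(2r)}/\delta)^{\alpha n}\le\ee^{-n}$, as $\eta\ll\alpha,\delta$.

\medskip
\noindent\textbf{Small sets.} Let $|A|=a$ with $1\le a\le\alpha n$. For $x\in A$, classify the matchings covering $A$ by their member $e$ that contains $x$. Applying \eqref{ie} and averaging over $x$, we get
\begin{equation}\label{rec}
u(A)=\frac\lambda a\sum_{x\in A}\sum_{e\ni x}w_e\,U(e),\qquad
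U(e):=\sum_{T\subseteq e}(-1)^{|T|}u((A\setminus e)\cup T).
\end{equation}
For $x\in A\cap e$, define
\[
U_0(x,e):=u(A-x)-u(A)-\sum_{y\in e\setminus A}u(A-x+y).
\]
When $e\cap A=\{x\}$, these are exactly the terms of $U(e)$ with $|T|\le1$. Writing $U=U_0+(U-U_0)$ in \eqref{rec} gives $u(A)=P_1(A)+\dots+P_4(A)$, where
\begin{align*}
P_1(A)&:=\frac\lambda a\sum_{x\in A}\Big(\sum_{e\ni x}w_e\Big)\big(u(A-x)-u(A)\big),\\
P_2(A)&:=-\frac\lambda a\sum_{x\in A}\sum_{y\notin A}M_{xy}\,u(A-x+y),\\
P_3(A)&:=\frac\lambda a\sum_{x\in A}\ \sum_{e:\,e\cap A=\{x\}}w_e\big(U(e)-U_0(x,e)\big),\\
P_4(A)&:=\frac\lambda a\sum_{x\in A}\ \sum_{e\ni x:\,|e\cap A|\ge2}w_e\big(U(e)-U_0(x,e)\big).
\end{align*}

We treat $P_1$, $P_3$ and $P_4$ by a common observation. Suppose that a function $P$, a number $\nu\ge0$ and an integer $b$ satisfy
\[
|P(A)|\le\nu\max\{|u(A')|:\ |A'|\ge b,\ |A\triangle A'|\le r\}
\]
for every $a$-set $A$. Each $A'$ is within symmetric difference $r$ of at most $n^r$ sets $A$. Hence
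\begin{equation}\label{local}
\|P\|_\tau\le\nu\Big(n^r\sum_{a'\ge b}N_{a'}^\tau\Big)^{1/\tau}\le\nu B\sum_{a'\ge b}N_{a'}\le2\nu B\delta^b\Psi.
\end{equation}
We check the hypothesis in the three cases.
\begin{itemize}
\item For $P_1$, condition (1) allows $\nu=4\eta$ and $b=a-1$.
\item In $P_3$ only terms with $|T|\ge2$ remain. By \eqref{abs}, we may take $\nu=6\cdot2^r$ and $b=a+1$.
\item In $P_4$, each difference $U(e)-U_0(x,e)$ consists of at most $2^{r+1}$ terms $\pm u(A')$ with $A\triangle A'\subseteq e$. By \eqref{abs} and (2),
\[
\frac1a\sum_{x\in A}\ \sum_{e\ni x:\,|e\cap A|\ge2}|w_e|\le\frac{\one_A^{\top}M\one_A}{a}+\frac{2ra}{n}\le n^{-\gamma}+2r\alpha\le3r\alpha.
\]
So we may take $\nu=3r\alpha\,2^{r+2}$ and $b=a-r$.
\end{itemize}
As $\eta\ll\alpha\ll\delta\ll\beta,1/r$, inequality \eqref{local} gives
\begin{equation}\label{three}
\|P_1\|_\tau+\|P_3\|_\tau+\|P_4\|_\tau\le2B\big(4\eta\delta^{-1}+6\cdot2^r\delta+3r\alpha\,2^{r+2}\delta^{-r}\big)\delta^a\Psi\le\delta^a\Psi/4.
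\end{equation}

For $P_2$ we use the spectral bound. By \eqref{abs}, $\|M\|_{\infty\to\infty}\le3r$. The Riesz--Thorin theorem and (2) imply that
\[
\|M\|_{\tau\to\tau}\le\|M\|^{2/\tau}\|M\|_{\infty\to\infty}^{1-2/\tau}\le3r\,\ee^{-2\gamma/\beta}\le1/8.
\]
For an $(a-1)$-set $A_0$, define $v_{A_0}\in\mathbb R^n$ by $v_{A_0}(y):=u(A_0+y)$ if $y\notin A_0$, and $v_{A_0}(y):=0$ otherwise. Since $M$ has zero diagonal, $P_2(A)=-\frac\lambda a\sum_{x\in A}(Mv_{A-x})(x)$. By convexity,
\[
\|P_2\|_\tau^\tau\le\frac{2^\tau}{a}\sum_{A_0}\|Mv_{A_0}\|_\tau^\tau\le\frac{4^{-\tau}}{a}\sum_{A_0}\|v_{A_0}\|_\tau^\tau=4^{-\tau}N_a^\tau.
\]
The last equality holds because every $a$-set can be written as $A_0+y$ in exactly $a$ ways. Thus $\|P_2\|_\tau\le\delta^a\Psi/4$. Together with \eqref{three}, this proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{positive}
For every $\lambda\in[0,2]$, we have $Z(\lambda)\ge\exp(-2^{r+2}\delta n)$.
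\end{lemma}

\begin{proof}
Differentiating and applying \eqref{ie} with $A=\emptyset$, we find
\[
Z'(\lambda)=\sum_ew_e\sum_{T\subseteq e}(-1)^{|T|}u_\lambda(T).
\]
We have $|\sum_ew_e|\le\eta n$ by (1) and $\sum_e|w_e|\le3n/r\le n$ by \eqref{abs}. Use the first bound for $T=\emptyset$ and the second for $T\ne\emptyset$. Lemma~\ref{cover} then yields
\[
|Z'(\lambda)|\le(\eta+2^r\delta)n\max\{|Z(\lambda)|,\ee^{-n}\}\le2^{r+1}\delta n\max\{|Z(\lambda)|,\ee^{-n}\}.
\]
Now $Z(0)=1$. On any interval $[0,\lambda_0]\subseteq[0,2]$ on which $Z\ge\ee^{-n}$, we have $(\log Z)'\ge-2^{r+1}\delta n$, and hence $Z\ge\exp(-2^{r+2}\delta n)>\ee^{-n}$. By continuity, the largest such interval is $[0,2]$.
\end{proof}

We turn to Step 2. Put $J:=\lfloor n/(10r^2)\rfloor$.

\begin{lemma}\label{mixture}
There is a positive random variable $\Lambda$ with the following properties.
\begin{itemize}
\item[(a)] A uniformly random perfect matching of the complete $r$-graph on $[n]$ lies in $G$ with probability $p^{n/r}\,\E Z(\Lambda)$.
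\item[(b)] $\E\Lambda^J\le(3/2)^J$, and $\E\Lambda^j\le(\ee r)^{rj}$ for $0\le j\le n/r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m:=n/r$ and $m_h:=(n-h)/r$ for $h\in[r-1]$. Let $\Gamma_1,\dots,\Gamma_{r-1}$ be independent, where $\Gamma_h$ has density proportional to $s^{m_h}\ee^{-s}$ on $(0,\infty)$. Set $\Lambda:=\prod_h(m_h/\Gamma_h)$. For an integer $0\le j\le m$, we have $j<m_h+1$, so
\begin{equation}\label{moments}
\E\Lambda^j=\prod_{i=0}^{j-1}\prod_{h=1}^{r-1}\frac{m_h}{m_h-i}=\binom{n-1}{r-1}^{j}\ \prod_{i=0}^{j-1}\binom{n-ri-1}{r-1}^{-1}.
\end{equation}
The last product is the probability that a uniformly random perfect matching $\mathcal M$ contains a given matching of size $j$. Since $\one[e\in G]/p=1+\binom{n-1}{r-1}w_e$, we get
\[
p^{-m}\,\Pb[\mathcal M\subseteq G]=\E\prod_{e\in\mathcal M}\Big(1+\binom{n-1}{r-1}w_e\Big)=\sum_{j=0}^mZ_j\,\E\Lambda^j.
\]
This is (a).

If $i<J$, then $i/m_h\le1/(5r)$, and so $\prod_hm_h/(m_h-i)\le5/4$. This gives the first bound in (b). For the second, use $m_h\le m$, $m_h-i\ge(m-i)/r$ and $\prod_{i<j}(m-i)\ge(m/\ee)^j$ in \eqref{moments}.
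\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
By Lemma~\ref{mixture}(a), it suffices to show that $\E Z(\Lambda)>0$. For $0\le j\le J$, Lemma~\ref{mixture}(b) gives
\[
\E\big[\Lambda^j\one[\Lambda>2]\big]\le2^{j-J}\,\E\Lambda^J\le2^j(3/4)^J.
\]
In particular, $\Pb[\Lambda\le2]\ge1/2$. Combining these bounds with Lemma~\ref{coeff}, we obtain
\[
\E\big[|Z(\Lambda)|\one[\Lambda>2]\big]\le(3/4)^J\ee^{2C_0\eta n}+\sum_{j>J}\Big(\frac{(\ee r)^r\,\ee C_0\eta n}{j}\Big)^j\le(4/5)^J.
\]
By Lemma~\ref{positive} and $\delta\ll1/r$, it follows that
\[
\E Z(\Lambda)\ge\tfrac12\exp(-2^{r+2}\delta n)-(4/5)^J>0.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{upper}, \ref{lower} and \ref{triangle}}\label{sec:app}

\subsection{Proof of Theorem~\ref{upper}}

The main task is to verify condition (3). We show that its failure forces a large singular value in one of a small family of matrices. The relevant trace moments of these matrices have degree at most $k$.

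\begin{lemma}\label{disc}
Let $r\ge3$ and $1/K\ll\eta,1/r$. Let $t$ be an integer with $1\le t\le n/K$, and let $G$ be a $4qt$-wise independent $r$-graph such that
\[
\sigma:=D\,(t/n)^{r/2-1}\ge Kq.
\]
Then the probability that $G$ has maximum degree at most $2D$ and violates condition (3) of Theorem~\ref{criterion} is $o(1)$.
\end{lemma}

\begin{proof}
Put $\rho:=1/\lceil72/\eta^2\rceil$ and $t':=t/\rho\le n$. Fix a partition of $[n]$ into $t'$ \emph{blocks}, each of size at most $2n/t'$. Call the least element of an $r$-set its \emph{centre}. Let $a:=\lfloor(r-1)/2\rfloor$ and $b:=r-1-a$. For each $r$-set $e$, fix a partition of its other $r-1$ elements into a set $e^-$ of size $a$ and a set $e^+$ of size $b$.

\medskip
\noindent\textbf{The matrices.} Let $\mathcal I=\{I_1,\dots,I_t\}$ be a family of $t$ blocks. A \emph{selection} is a sequence $\omega=((e_i,f_i))_{i\in[t]}$, where $e_i$ and $f_i$ are distinct $r$-sets with a common centre that lies in $I_i$. Put $g(\omega):=\prod_ig_{e_i}g_{f_i}$. Using multiset unions, define
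\[
\row(\omega):=\biguplus_{i\in[t]}(e_i^-\uplus f_i^+),\qquad
\col(\omega):=\biguplus_{i\in[t]}(e_i^+\uplus f_i^-).
\]
Both multisets have size $\ell:=(r-1)t\le n$. Let $Q=Q_{\mathcal I}$ be the matrix indexed by the $\ell$-multisets from $[n]$ whose $(X,Y)$ entry is the sum of $g(\omega)$ over all selections with $\row(\omega)=X$ and $\col(\omega)=Y$. Its order $N=\binom{n+\ell-1}{\ell}$ satisfies
\begin{equation}\label{order}
N\le(2\ee n/\ell)^\ell\le(\ee n/t)^{(r-1)t}\qquad\text{and}\qquad N\le n^\ell\le\ee^{rqt}.
\end{equation}

\noindent\textbf{A large singular value.} Suppose that $G$ has maximum degree at most $2D$ and that $|\sum_eg_ez^e|>\eta Dn$ for some $z\in\{-1,1\}^n$. Let $E_v$ be the family of $r$-sets with centre $v$, and put
\[
L_v:=\sum_{e\in E_v}g_ez^{e-v},\qquad
Y_v:=L_v^2-\sum_{e\in E_v}g_e^2=\sum_{\substack{e,f\in E_v\\e\ne f}}g_eg_fz^{e-v}z^{f-v}.
\]
The degree bound gives $\sum_{e\in E_v}g_e^2\le\sum_{e\in E_v}|g_e|\le3D$, and hence $Y_v\le9D^2$. We also have $\sum_v|L_v|>\eta Dn$ and $D\ge Kq$. By the Cauchy--Schwarz inequality,
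\[
\sum_vY_v\ge\eta^2D^2n-3Dn\ge\eta^2D^2n/2.
\]
For a block $I$, let $Y_I:=\sum_{v\in I}Y_v$. With $R:=18D^2n/t'$, we have $Y_I\le R$ for every $I$, and $\sum_IY_I\ge2\rho Rt'$. So at least $\rho t'=t$ blocks satisfy $Y_I\ge\rho R$. Let $\mathcal I$ consist of $t$ of them. Then
\[
(\rho R)^t\le\prod_{I\in\mathcal I}Y_I=\sum_\omega g(\omega)z^{\row(\omega)}z^{\col(\omega)}\le N\|Q_{\mathcal I}\|.
\]
Since $\rho R=18\rho^2D^2n/t$, the first bound in \eqref{order} gives
\begin{equation}\label{large}
\|Q_{\mathcal I}\|\ge(\ee^{-r}\rho^2\sigma^2)^t.
\end{equation}

\noindent\textbf{The trace.} Now fix any $\mathcal I$. The trace of $(QQ^\top)^q$ is the sum of $\prod_jg(\omega_j)$ over all sequences of selections $\omega_1,\dots,\omega_{2q}$ such that
\[
\col(\omega_{2j-1})=\col(\omega_{2j})\quad\text{and}\quad\row(\omega_{2j})=\row(\omega_{2j+1})\qquad(j\in[q]),
\]
where $\omega_{2q+1}=\omega_1$. Such a sequence has $4qt$ \emph{slots}, each occupied by an $r$-set. Call a slot \emph{new} if its $r$-set has not occurred earlier in the sequence, and \emph{old} otherwise. By $4qt$-wise independence, the expectation of a term vanishes unless every $r$-set in it occurs at least twice. In that case at most $2qt$ slots are new. Since $|\E g_e^m|\le p$ for $m\ge2$, the modulus of the expectation is then bounded by a product with one factor $p$ for each new slot.

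Fix $\row(\omega_1)$ and the set of new slots; there are at most $N2^{4qt}$ choices. Reveal the pairs $(e_i,f_i)$ in order, one selection after another. When we begin a selection, either its row or its column is known. Each of its $r$-sets must take a prescribed part, of size $a$ or $b$, from this known multiset. Note that $p\le r^rD/n^{r-1}$. We bound the number of choices, including the factor $p$ for each new slot, as follows.
\begin{itemize}
\item An old slot in the $i$th pair repeats an $r$-set with centre in $I_i$. The two members of a pair are distinct, so this $r$-set occurred in the $i$th pair of an earlier selection. There are at most $4q$ choices.
\item If both slots of a pair are new, we choose the centre, then $r-1$ vertices from the known multiset, then $r-1$ further vertices. The contribution is at most
\[
\frac{2n}{t}\,\ell^{r-1}n^{r-1}p^2\le(r^{2r}\sigma)^2.
\]
\item If exactly one slot of a pair is new, we choose the old one first, which determines the centre. As $b\ge a\ge r/2-1$ and $\ell\le n$, the new slot contributes at most
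\[
\ell^an^bp\le r^{2r}D(t/n)^a\le r^{2r}\sigma.
\]
\end{itemize}
At most half of the slots are new, and $r^{2r}\sigma\ge4q$. Therefore
\[
\E\tr(QQ^\top)^q\le N2^{4qt}(r^{2r}\sigma)^{2qt}(4q)^{2qt}=N(16r^{2r}\sigma q)^{2qt}.
\]
By Markov's inequality and the second bound in \eqref{order}, the probability of \eqref{large} is at most
\[
\ee^{rqt}\Big(\frac{16r^{2r}\ee^rq}{\rho^2\sigma}\Big)^{2qt}\le\ee^{-qt},
\]
where we used $\sigma\ge Kq$. There are at most $2^{t/\rho}$ families $\mathcal I$, and $2^{t/\rho}\ee^{-qt}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Choose $1/C\ll1/K\ll\eta\ll\gamma,1/r$, and let $n$ be large. Then $k\ge4q$ and $D\ge n^{\gamma/2}$.

Apply Lemma~\ref{matrix} with $A_e=\diag(\one_e)$. It shows that w.h.p.\ all degrees are $D\pm3D^{2/3}$. So (1) holds and the maximum degree is at most $2D$. Apply it again with $A_e=\one_e\one_e^\top-\diag(\one_e)$. It shows that w.h.p.\ $\|M\|\le3D^{-1/3}\le n^{-\gamma/7}$.

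Finally, let $t:=\lfloor k/(4q)\rfloor$. Then $k/(8q)\le t\le n/K$, and
\[
D(t/n)^{r/2-1}\ge C(\log n)^{r/2}(8q)^{-(r/2-1)}\ge Kq.
\]
By Lemma~\ref{disc}, condition (3) also holds w.h.p. Theorem~\ref{criterion}, with $\gamma/7$ in place of $\gamma$, now gives a perfect matching.
\end{proof}

\subsection{Proofs of Theorems~\ref{lower} and \ref{triangle}}

Both constructions hide a parity obstruction inside a binomial random structure. They use the standard link between linear independence and limited independence \cite{ABI}. Let $X$ be a uniformly random subset of $[n]$ of odd size. If $y_1,\dots,y_j$ and $\one_{[n]}$ are linearly independent in $\mathbb F_2^n$, then the bits $\langle y_i,\one_X\rangle$, $i\in[j]$, are independent and uniform. Moreover, $[n]$ cannot be partitioned into sets that each meet $X$ in an even number of vertices.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $G_0=G^{(r)}(n,2p)$. An \emph{even cover} is a nonempty set of edges that covers every vertex an even number of times. We begin with the usual first moment bound for even covers. Listing the vertices of the edges of an even cover of size $s$ gives a word of length $rs$ whose positions can be paired so that paired letters agree. There are at most $(rsn)^{rs/2}$ such words, and each cover gives at least $s!$ of them. So, for some $C_1=C_1(r)$ and all $s\le k$, the expected number of even covers of size $s$ in $G_0$ is at most
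\[
\frac{(2p)^s(rsn)^{rs/2}}{s!}\le\big(C_1D(s/n)^{r/2-1}\big)^s\le2^{-s}\sqrt{s/k},
\]
provided that $c\le1/(2C_1)$. As $k\to\infty$, w.h.p.\ $G_0$ has no even cover of size at most $k$. Call $G_0$ \emph{good} in this case.

If $G_0$ is good, choose $X$ as above, independently of $G_0$, and let $G$ consist of the edges $e\in G_0$ with $|e\cap X|$ even. Then $G$ has no perfect matching. If $G_0$ is not good, form $G$ by keeping each edge independently with probability $1/2$.

When $G_0$ is good, the indicator vectors of any $j\le k$ of its edges are linearly independent. Their span does not contain $\one_{[n]}$, because $rk<n$. So in both cases, given $G_0$, any $j\le k$ of its edges are all kept with probability $2^{-j}$. Hence any $j\le k$ distinct $r$-sets all lie in $G$ with probability $(2p)^j2^{-j}=p^j$. This means that $G$ is $k$-wise independent with density $p$.
\end{proof}

For triangles we must also deal with shared edges.

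\begin{proof}[Proof of Theorem~\ref{triangle}]
Put $\theta:=1/40$ and $p_0:=p/\theta$, and let $G_0=G(n,p_0)$. Call two triangles \emph{adjacent} if they share an edge. Call a graph \emph{linked} if it is the union of a connected family of triangles. A \emph{cluster} is the union of a connected component of the family of all triangles of $G_0$. Distinct clusters are edge-disjoint. For a cluster $H$, let $U_H\subseteq\mathbb F_2^n$ be the span of the indicator vectors of the vertex sets of its triangles.

A linked graph can be built by adding one triangle at a time. Hence a linked graph on $v$ vertices has at least $2v-3$ edges, and it has a linked subgraph of every order from $3$ to $v$. Since $n^{10}p_0^{17}=o(1)$, w.h.p.\ every cluster has at most $9$ vertices.

We need the following observation. \emph{If a linked graph $L$ has $v$ vertices and $2v-3$ edges, then every nonempty family $\mathcal T$ of its triangles covers at least two vertices exactly once.} This is clear when $|\mathcal T|=1$. Otherwise, take $T_0\in\mathcal T$ and build $L$ starting from $T_0$. The edge count forces every later vertex to have exactly two earlier neighbours. So the latest vertex covered by $\mathcal T$ lies outside $T_0$ and belongs to exactly one triangle $T_1\in\mathcal T$. Starting again from $T_1$ gives a second such vertex.

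A \emph{relation of length $s$} consists of distinct clusters $H_1,\dots,H_s$, each on at most $9$ vertices, and nonzero vectors $y_i\in U_{H_i}$ with sum zero. We claim that w.h.p.\ there is no relation of length between $1$ and $k$. There are boundedly many isomorphism types $(L,O)$ of a cluster together with the support of such a vector. For each type, put $m_L:=n^{|V(L)|}p_0^{|E(L)|}$. In a relation, the at most $9s$ marked vertices can be paired so that paired vertices have the same image in $[n]$. Since clusters are edge-disjoint, the expected number of relations of length $s$ is at most
\begin{equation}\label{relations}
\frac1{s!}\Big(\sum_{(L,O)}m_L(9s/n)^{|O|/2}\Big)^s\le\Big(\frac{\ee}{s}\sum_{(L,O)}m_L(9s/n)^{|O|/2}\Big)^s.
\end{equation}
Each summand is $o(s)$, uniformly for $s\le k$. To see this, note that $np_0^2\le1$ and $9k<n$, and consider three cases.
\begin{itemize}
\item If $L$ is a triangle, then $|O|=3$, and the summand is $O(s\,n^{3/2}p_0^3\sqrt k)=o(s)$.
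\item If $|V(L)|\ge4$ and $|O|\ge2$, then $m_L\le n^4p_0^5=o(n)$, and the summand is at most $9s\,m_L/n$.
\item If $|O|=1$, then $|V(L)|\ge4$, and $|E(L)|\ge2|V(L)|-2$ by the observation. Hence $m_L\le n^4p_0^6=o(\sqrt n)$, and the summand is $3m_L\sqrt{s/n}$.
\end{itemize}
So the sum of \eqref{relations} over $1\le s\le k$ is $o(1)$, which proves the claim.

Call $G_0$ \emph{good} if all clusters have at most $9$ vertices and there is no such relation. If $G_0$ is not good, form $G$ by keeping each edge independently with probability $\theta$. Suppose that $G_0$ is good, and choose the odd set $X$ as above. For any collection of at most $k$ clusters, the spaces $U_H$ and the span of $\one_{[n]}$ form a direct sum, since $9k<n$. Therefore the events
\[
\mathcal E_H:=\{\langle y,\one_X\rangle=0\text{ for all }y\in U_H\}
\]
are $k$-wise independent, and each has probability $2^{-\dim U_H}\ge2^{-9}$.

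Let $H_\theta$ be obtained from $H$ by keeping each edge independently with probability $\theta$. It contains a triangle with probability at most $\binom93\theta^3<2^{-9}$. So $H_\theta$ can be coupled with the indicator of $\mathcal E_H$ in such a way that $\mathcal E_H$ holds whenever $H_\theta$ contains a triangle. Given $X$, sample each $H_\theta$ from its conditional law given this indicator, independently for different clusters. Keep each edge of $G_0$ outside the clusters independently with probability $\theta$. Let $G$ be the resulting graph.

Given $G_0$, any $k$ of its edges meet at most $k$ clusters, so they are kept independently with probability $\theta$. Thus $G$ is $k$-wise independent with density $p$. When $G_0$ is good, every triangle of $G$ meets $X$ in an even number of vertices, and so $G$ has no triangle factor.
\end{proof}

\subsection{Proof of Corollary~\ref{exponent}}

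\begin{proof}[Proof of Corollary~\ref{exponent}]
For $\kappa<1$, apply Theorem~\ref{upper} with $\gamma=(1-\kappa)/2$, and Theorem~\ref{lower}. For $\kappa=1$, only the first assertion has content. Choose $\gamma\in(0,1)$ with $\gamma(r/2-1)<\mu$. For large $n$, a $k$-wise independent $r$-graph is also $\lfloor n^{1-\gamma}\rfloor$-wise independent, so Theorem~\ref{upper} applies.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have located the perfect matching threshold of $k$-wise independent $r$-graphs within a factor $O((\log n)^{r/2})$ for $5\log n\le k\le n^{1-\gamma}$. We do not know the correct power of the logarithm. For $k=n^{1-o(1)}$, our bounds agree only up to a factor $n^{o(1)}$. The reason is that the estimate for $P_2$ in Lemma~\ref{cover} needs a polynomially small spectral norm.

\begin{problem}
For each $r\ge3$, is there $C$ such that every $n$-wise independent $r$-graph on $[n]$ with expected degree at least $(\log n)^C$ has a perfect matching w.h.p.?
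\end{problem}

For triangle factors we have proved only a lower bound. Its two terms come from two kinds of parity relations: those formed by single triangles, and those formed by pairs of triangles that share an edge.

\begin{problem}
Let $\varepsilon>0$, $3\mid n$ and $\log n\le k\le n$. Does every $k$-wise independent graph on $[n]$ with density at least $n^{\varepsilon}\min\{n^{-3/5},n^{-1/2}k^{-1/6}\}$ have a triangle factor w.h.p.?
\end{problem}

\end{document}
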